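# ANTICIPATED BSDES UNDER OPTIMAL CONDITIONS ON THE ANTICIPATION AND THE DATA

Claude

*Autonomous unpublished manuscript*

In this paper we determine when Lipschitz anticipated backward stochastic differential equations (anticipated BSDEs) are solvable. We show that the $L^p$ theory holds exactly when the anticipated time in $Z$ has a square integrable occupation density. We give a necessary and sufficient condition on the data, valid in every dimension, and we compute the corresponding Orlicz classes from a deterministic delay equation.

**1. Introduction.** Consider the $\mathbb R^m$-valued anticipated BSDE

$$
\begin{cases}-dY_t=f(t,Y_t,Z_t,Y_{t+\delta(t)},Z_{t+\zeta(t)})\,dt-Z_t\,dW_t,& t\in[0,T];\\ Y_t=\xi_t,\quad Z_t=\eta_t,& t\in[T,T+K],\end{cases}\tag{1}
$$

where $\delta,\zeta\ge0$ are Borel, $t+\delta(t)$ and $\varphi(t):=t+\zeta(t)$ do not exceed $T+K$, and

$$
\begin{aligned}&|f(s,y,z,\bar y,\bar z)-f(s,y',z',\bar y',\bar z')|\\&\qquad\le a\big(|y-y'|+E^{\mathscr F_s}|\bar y-\bar y'|\big)+b|z-z'|+cE^{\mathscr F_s}|\bar z-\bar z'|.\end{aligned}\tag{2}
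$$

Peng and Yang ([11], Theorem 4.2) proved that (1) has a unique solution for square integrable data. They assumed that $\delta,\zeta$ are continuous and satisfy their condition (ii): the images of Lebesgue measure under $t+\delta(t)$ and $\varphi(t)$ have bounded densities. It is natural to ask which anticipations, and which data, are really admissible.

Generators depending on the whole future were treated by Yang and Elliott [13], Cheridito and Nam [5] and, for the future of $Y$, Fujii and Takahashi [7]. For $f=E^{\mathscr F_s}[Z_{\varphi(s)}]$, the hypothesis of [5], Proposition 3.7, still forces a bounded density. Hu and Chen [9] studied $L^p$ solutions, $p>1$.

Below $L^p$, the sharp results we know of concern scalar equations without anticipation. For these, Hu and Tang [10] and Buckdahn, Hu and Tang [3] identified the scale $L\exp(\mu\sqrt{2\log(1+L)})$, and Fan and Hu [6] reached the critical value $\mu=b\sqrt T$. Their existence proofs use the comparison theorem, which is not available for systems or when future values of $Z$ enter (see [11], Example 5.3).

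We prove the following for every $m$.

- For $1<p<\infty$, equation (1) is well posed in $L^p$ for all generators and data if and only if the image of Lebesgue measure under $\varphi$ has a *square integrable* density. No condition on $\delta$ is needed (Corollary 4.2).
- Data of size $R$ can be handled for all generators with a given Lipschitz structure if and only if $R$ is integrable under each member of an explicit family of probability measures (Theorem 5.1, our main result).
- The optimal Orlicz class is $L\,V(\sqrt{2\log L})$, where $V$ is the value of a deterministic control problem, up to a factor $1+\varepsilon$ in the argument of $V$. This factor cannot be dropped in general (Theorem 6.2).
- For constant $\zeta\equiv\theta>0$ and $c>0$ there is no loss. The optimal class is $L(\log L)^{(\lceil T/\theta\rceil-1)/2}$ if $b=0$, and $L\exp(b\sqrt{2T\log L})$ if $b>0$ (Corollary 6.5).

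Section 2 fixes the setting. In Section 3 we introduce the dual martingales and prove a domination theorem, which takes the place of comparison. Section 4 treats $L^p$ data, Section 5 the largest class of data, and Section 6 the explicit integrability conditions.

**2. Preliminaries.** Let $(\mathscr F_t)$ be the augmented filtration of a Brownian motion $W=(W^1,\dots,W^d)$. Matrices carry the Hilbert–Schmidt norm, $x_t^*=\sup_{s\le t}|x_s|$, and $E^{\mathscr F_s}[G_s]$ denotes the optional projection of $G$. We use the following spaces:

- $S^p$: continuous adapted $Y$ with $Y_T^*\in L^p$;
- $H^p$: progressive $Z$ with $(\int_0^T|Z_r|^2dr)^{1/2}\in L^p$.

We work with an equation more general than (1). Let $\mu(s,dr)$ and $\nu(s,dr)$ be nonnegative Borel kernels carried by $[s,T]$ and $[s,T)$, respectively, whose total masses are integrable in $s$. Put
$$\alpha(s)=\mu(s,[s,T]),\qquad \bar\nu(B)=\int_0^T\nu(s,B)\,ds.$$
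Let $\mathcal B$ be the set of progressive pairs $(Y,Z)$ in $\mathbb R^m\times\mathbb R^{m\times d}$ with $\sup_tE|Y_t|+E\int|Z|\,d\bar\nu<\infty$. We consider

$$
Y_t=\xi+\int_t^TF_s(Y,Z)\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T],\tag{3}
$$

under the following conditions.

(A) $\bar\nu(dr)=w(r)\,dr$ and $A:=\int_0^Tw^2dr<\infty$.

(H) $F$ maps $\mathcal B$ to progressive processes and, a.e., a.s.,
$$|F_s(Y,Z)-F_s(Y',Z')|\le E^{\mathscr F_s}\Big[\int|Y_r-Y_r'|\,\mu(s,dr)+\int|Z_r-Z_r'|\,\nu(s,dr)\Big].$$

The *size of the data* is
$$R=|\xi|+\int_0^T|F_s(0,0)|\,ds.$$

Equation (1) has this form, with the usual convention that its generator is progressive along progressive arguments. Indeed, (2) extends $f$ to integrable $\bar y,\bar z$. Take $\xi=\xi_T$ and include the prescribed values on $[T,T+K]$ in $F$. Writing $\mathsf D_r$ for the Dirac mass at $r$, (H) holds with

$$
\mu(s,\cdot)=a\big(\mathsf D_s+1_{\{s+\delta(s)\le T\}}\mathsf D_{s+\delta(s)}\big),\qquad \nu(s,\cdot)=b\,\mathsf D_s+c\,1_{\{\varphi(s)<T\}}\mathsf D_{\varphi(s)}.\tag{4}
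$$

One scalar equation, which we call *extremal*, will play a special role:

$$
Y_t=R+\int_t^T\bar F_s\,ds-\int_t^TZ_s\,dW_s,\qquad \bar F_s=E^{\mathscr F_s}\Big[\int|Z_r|\,\nu(s,dr)\Big].\tag{5}
$$

By a *nonnegative solution* of (5) we mean a continuous adapted $Y\ge0$ and a progressive $Z$ satisfying (5), with $\int_0^T(\bar F_s+|Z_s|^2)ds<\infty$ a.s. No moment is required.

Whenever $\bar\nu=w\,dr$, disintegrate $\nu(s,dr)\,ds=\kappa(r,ds)\,dr$. Here $\kappa(r,\cdot)$ is carried by $[0,r]$ and has mass $w(r)$. Define the delay operator
$$\Gamma x(r)=\int x(s)\,\kappa(r,ds).$$
It is linear and positive, it preserves progressive measurability, and $|\Gamma x(r)|\le w(r)x_r^*$. By Fubini's theorem, for progressive $U\ge0$,

$$
E\int_0^TU_s\,E^{\mathscr F_s}\Big[\int|Z_r|\,\nu(s,dr)\Big]ds=E\int_0^T\Gamma U(r)\,|Z_r|\,dr.\tag{6}
$$

The next two lemmas are standard (see [2, 12]). Lemma 2.1(b) is the dual form of Doob's inequality. Lemma 2.2 follows from Picard iteration and the Burkholder–Davis–Gundy and Gronwall inequalities.

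LEMMA 2.1. *Let $1<p<\infty$.*

(a) *For progressive $g$ with $|\xi|+\int_0^T|g|\,ds\in L^p$, the equation $y_t=\xi+\int_t^Tg\,ds-\int_t^Tz\,dW$ has a unique solution in $S^p\times H^p$. Moreover, $\|y\|_{S^p}+\|z\|_{H^p}\le k_p\big\||\xi|+\int_0^T|g|\,ds\big\|_p$.*

(b) *For measurable $G\ge0$, $\big\|\int_0^TE^{\mathscr F_s}[G_s]ds\big\|_p\le p\big\|\int_0^TG_sds\big\|_p$.*

LEMMA 2.2. *Let $\int_0^T w^2dr=A<\infty$. Let $\sigma$ be a progressive functional with $\sigma(\cdot,0)\in H^2$ and $|\sigma(r,x)-\sigma(r,x')|\le w(r)(x-x')^*_r$. Then $dx=\sigma(r,x)\,dW$ has a unique solution from any square integrable initial value at a stopping time. Also, if $x=1+\int\sigma\,dW$ with $|\sigma|\le wx^*$, then $E(x_T^*)^q\le C(q,A)$ for all $q\ge2$.*

**3. Duality with nonnegative martingales.** Peng and Yang [11] showed that linear anticipated BSDEs are dual to stochastic delay equations. Solutions of delay equations may change sign, so they need not be densities. We will see that they are nevertheless dominated by densities. Let

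$$
\mathcal X=\Big\{X=1+\int_0^\cdot\sigma\,dW:\ X\ge0,\ |\sigma|\le\Gamma X\ \text{ a.e., a.s.}\Big\}.
$$

For a random variable $R\ge0$, put $\|R\|_*=\sup_{X\in\mathcal X}E[X_TR]$, and let
$$\mathcal L=\{R\ge0:\ E[X_TR]<\infty\text{ for every }X\in\mathcal X\}.$$

The set $\mathcal X$ contains $1$ and is stable under stopping. Under (A), Lemma 2.2 shows that $\mathcal X$ consists of martingales and is bounded in every $S^q$. Hence $\sum_{k\ge1}2^{-k}X^k\in\mathcal X$ whenever all $X^k\in\mathcal X$.

Our first lemma adapts the supermartingale argument of Hu and Tang [10]. It does not need $w\in L^2$.

LEMMA 3.1. *Suppose $\bar\nu=w\,dr$. If (5) has a nonnegative solution, then $\|R\|_*\le Y_0<\infty$.*

PROOF. The process $Y+\int_0^\cdot\bar F\,ds$ is a nonnegative local martingale. So (6) gives $E\int_0^Tw|Z|\,dr=E\int_0^T\bar F\,ds\le Y_0$.

Let $X\in\mathcal X$ be bounded by $n$. Then $XY+\int_0^\cdot(X\bar F-\sigma\cdot Z)\,ds$ is a local martingale, bounded below by the integrable variable $-n\int_0^Tw|Z|\,dr$. It is therefore a supermartingale, and by (6),
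$$Y_0\ge E[X_TR]+E\int_0^T(\Gamma X-|\sigma|)|Z|\,dr\ge E[X_TR].$$
For general $X$, stop at level $n$ and apply Fatou's lemma. □

In the rest of this section we assume (A) and put $C_0=4e^{2A}$. The next proof uses the function $(s^2+u^2)/2s$ of a process and its maximum. Functions of this type are familiar from Burkholder's method and from pathwise martingale inequalities [1, 4].

THEOREM 3.2. *Let $U\ge0$ be continuous and adapted, with $U_0\le1$ and*
$$d(U^2)=2U\rho\,dW+\beta\,dt,\qquad |\rho|^2\le\beta\le\big(\Gamma(1+U)\big)^2.$$
*Then there is $X\in\mathcal X$ such that $1+U_t^*\le C_0X_t$ for all $t$, a.s.*

The equation for $U^2$ holds with $\beta=|\sigma|^2\ge|\rho|^2$ when $U=|M|$ and $dM=\sigma\,dW$, in any dimension. The constant $C_0$ does not depend on that dimension.

PROOF. Set $S=1\vee U^*$ and
$$\Pi=1+\frac{S^2+U^2}{2S}.$$
Then $\Pi\ge1+U$, $2\Pi\ge1+S$ and $\Pi_0\le2$. The derivative of $\Pi$ in $S$ vanishes on $\{U=S\}$, and this set carries $dS$. Hence
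$$d\Pi=\frac US\rho\,dW+\frac\beta{2S}\,dt,\qquad \frac\beta{2S}\le\frac{w^2(1+S)^2}{2S}\le2w^2\Pi.$$

The process $D_t=\exp\big(-\int_0^t\beta/(2S\Pi)\,dr\big)$ is nonincreasing and takes values in $[e^{-2A},1]$. Put $X=D\Pi/\Pi_0$. Then $dX=\sigma\,dW$ with $\sigma=DU\rho/(S\Pi_0)$. Since $D$ is nonincreasing,
$$|\sigma_r|\le D_r\,\Gamma\Pi(r)/\Pi_0\le\Gamma X(r).$$
Thus $X\in\mathcal X$, and $1+S\le2\Pi\le C_0X$. □

As a consequence, integrability under each $X\in\mathcal X$ is automatically uniform. The argument is that of a lower 2-estimate in a Banach lattice.

COROLLARY 3.3. *Let $R\in\mathcal L$. Then $\|R\|_*<\infty$. If $0\le R_n\le R$ and $R_n\to0$ a.s., then $\|R_n\|_*\to0$.*

PROOF. If $E[X_T^kR]\ge4^k$ for all $k$, then $X=\sum2^{-k}X^k$ gives $E[X_TR]=\infty$. So $\|R\|_*<\infty$.

Suppose that $\|R1_{\{R>n\}}\|_*>\varepsilon>0$ for all $n$. We can then choose inductively $n_1<n_2<\cdots$ and $X^i\in\mathcal X$ with
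$$E[X_T^iR1_{B_i}]>\varepsilon,\qquad B_i=\{n_i<R\le n_{i+1}\}.$$
Let $U=(J^{-1}\sum_{i\le J}(X^i)^2)^{1/2}$. By Minkowski's inequality,
$$J^{-1}\sum_{i\le J}|\sigma^i|^2\le J^{-1}\sum_{i\le J}(\Gamma X^i)^2\le(\Gamma U)^2.$$
Theorem 3.2 gives $X\in\mathcal X$ with $X^i\le C_0\sqrt J\,X$ for all $i\le J$. The $B_i$ are disjoint, so $J\varepsilon\le C_0\sqrt J\,\|R\|_*$. This is false for large $J$.

Hence $\|R1_{\{R>k\}}\|_*\to0$. To finish, let $n\to\infty$ and then $k\to\infty$ in
$$\|R_n\|_*\le\|R1_{\{R>k\}}\|_*+\|R_n\wedge k\|_2\sup_{X\in\mathcal X}\|X_T\|_2.\qquad\square$$

**4. Existence and uniqueness theorem in $L^p$.** We first show that (A) is the exact condition on the anticipation. The contraction is carried out on short intervals, as in [5]. Lemma 2.1(b) allows us to integrate in time before taking norms.

THEOREM 4.1. (a) *Assume* (A) *and* (H), *and let $R\in L^p$, $1<p<\infty$. Then (3) has a unique solution in $S^p\times H^p$.*

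(b) *If $\bar\nu$ is not absolutely continuous, then (5) with $R=0$ has two bounded solutions with different $Y_0$.*

(c) *If $\bar\nu=w\,dr$ with $w\notin L^2$, there is $R\ge0$ with all moments finite for which (5) has no nonnegative solution. In particular, it has no solution in any $S^p\times H^p$.*

PROOF. (a) Divide $[0,T]$ into finitely many intervals $I$ such that
$$pk_p\Big(\int_I\alpha\,ds+\Big(\int_Iw^2dr\Big)^{1/2}\Big)\le\frac12.$$
By (H), the values of $F$ on $[t,T]$ depend only on the restrictions of its arguments to $[t,T]$.

Let $I=[t,t']$, and suppose the unique solution $(Y,Z)$ on $[t',T]$ has been found. Take $(y,z)\in S^p\times H^p$ on $I$ with $y_{t'}=Y_{t'}$. Extend it by $(Y,Z)$ to the right and by $0$ to the left. By (H) and Lemma 2.1(b), $\int_I|F_s(y,z)|ds\in L^p$. Map $(y,z)$ to the solution on $I$ with drift $F(y,z)$ and terminal value $Y_{t'}$.

Two such inputs agree outside $I$. So Lemma 2.1(b) and the Cauchy–Schwarz inequality give
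$$
\begin{aligned}\Big\|\int_I|F_s(y,z)-F_s(y',z')|ds\Big\|_p&\le p\Big\|(y-y')_T^*\int_I\alpha\,ds+\int_Iw|z-z'|\,dr\Big\|_p\\&\le\frac{\|y-y'\|_{S^p}+\|z-z'\|_{H^p}}{2k_p}.\end{aligned}
$$
By Lemma 2.1(a) the map is a contraction, and its fixed point is the unique extension of the solution to $[t,T]$. Backward induction completes the proof.

(b) Take a Lebesgue-null Borel set $B$ with $\bar\nu(B)>0$. Both $(0,0)$ and
$$Y_t=\int_t^T\nu(s,B)\,ds,\qquad Z_r=(1_B(r),0,\dots,0)$$
are solutions.

(c) Let $X^n$ be $1+\frac12\int_0^\cdot(w\wedge n)\,dW^1$, stopped when it first reaches $1/2$. Since $\Gamma X^n\ge w/2$, we have $X^n\in\mathcal X$. Let $B_n=\{X_T^n>1/2\}$. Then $P(B_n)\to0$, because $\int_0^T(w\wedge n)^2dr\to\infty$. On the other hand,
$$E[X_T^n1_{B_n}]=1-\tfrac12P(B_n^c)\ge\tfrac12.$$
Choose $n_k$ with $P(B_{n_k})\le2^{-k}$ and put $R=\sum_kk1_{B_{n_k}}$. This variable has all moments, and $\|R\|_*=\infty$. Now apply Lemma 3.1. A solution in $S^p\times H^p$ would satisfy $Y_t\ge E^{\mathscr F_t}[R]\ge0$, so none exists. □

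COROLLARY 4.2. *Let $1<p<\infty$ and let $\delta$ be arbitrary. Suppose the image of Lebesgue measure under $\varphi$ has a density $\varpi\in L^2(0,T+K)$. Then (1) has a unique solution in $S^p\times H^p$ whenever $f$ satisfies (2), $\int_0^T|f(s,0,0,0,0)|ds\in L^p$, and $(\xi_\cdot,\eta_\cdot)\in S^p\times H^p$ on $[T,T+K]$.*

*For every other $\varphi$, well-posedness fails for the scalar generator $f=E^{\mathscr F_s}|\bar z|$.*

PROOF. By (4), $w=b+c\varpi$ on $[0,T)$. Moreover,
$$\int_{\{\varphi\ge T\}}|\eta_{\varphi(s)}|\,ds\le\|\varpi\|_2\Big(\int_T^{T+K}|\eta_r|^2dr\Big)^{1/2}.$$
So $R\in L^p$ by (2) and Lemma 2.1(b), and Theorem 4.1(a) applies.

If the condition fails on $[0,T)$, use Theorem 4.1(b) or (c) with $\eta=0$. If it fails on $[T,T+K]$, there are two cases. When the image measure has a singular part there, changing $\eta$ on a null set changes the solution. Otherwise some deterministic $\eta\in L^2$ has $\int\varpi|\eta|\,dr=\infty$, and the drift is not integrable. □

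EXAMPLE 4.3. Let $T=1$ and $\varphi(s)=\frac12+s^\gamma$ with $1<\gamma\le2$. The density $\gamma^{-1}(r-\frac12)^{1/\gamma-1}$ is unbounded, so condition (ii) of [11] fails. The problem is well posed for $\gamma<2$, but not for $\gamma=2$.

**5. Existence and uniqueness theorem for the largest class of data.** From now on we assume (A). For the scalar generator $\alpha_t+\beta y+\gamma|z|$, Hu and Tang ([10], Section 2) characterized the nonnegative terminal values that admit a nonnegative solution, using Girsanov measures. We now obtain a characterization for all Lipschitz anticipated systems, together with uniqueness and stability.

For $X\in\mathcal X$ and a stopping time $\tau\le T$, put
$$H_\tau^X(Y,Z)=X_\tau|Y_\tau|+\int_\tau^T\Gamma(X1_{[0,\tau]})(r)\,|Z_r|\,dr.$$
This is modeled on the bilinear form that pairs a delay equation with its adjoint [8].

Let $\mathcal S$ be the vector space of pairs $(Y,Z)\in\mathcal B$ such that $Y$ is continuous, $\int_0^T|Z|^2dr<\infty$ a.s., and the family $\{H_\tau^X(Y,Z)\}_\tau$ is uniformly integrable for each $X\in\mathcal X$. Put
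$$[Y,Z]=\sup_{X,\tau}EH_\tau^X(Y,Z)+E\int_0^Tw|Z|\,dr.$$

By Hölder's inequality, $\mathcal S$ contains $S^p\times H^p$ for every $p>1$. If $Z$ is not anticipated, the integral in $H^X_\tau$ vanishes. The uniform integrability condition then says that $Y$ is of class (D) under each measure $X_T\cdot P$.

THEOREM 5.1. *For an $\mathscr F_T$-measurable $R_0\ge0$, the following are equivalent.*

(a) *$R_0\in\mathcal L$.*

(b) *For every $m$, every $F$ satisfying* (H) *and every $\xi$ such that the size of the data is at most $R_0$, equation (3) has a solution in $\mathcal S$.*

(c) *The extremal equation with terminal value $R_0$ has a nonnegative solution.*

*The solution in* (b) *is unique in $\mathcal S$. If $(Y,Z),(Y',Z')\in\mathcal S$ solve (3) with data $(\xi,F),(\xi',F')$, both satisfying* (H), *then*

$$
[Y-Y',Z-Z']\le C_1\Big\||\xi-\xi'|+\int_0^T|F_s(Y',Z')-F_s'(Y',Z')|\,ds\Big\|_*,\tag{7}
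$$

*where $C_1$ depends only on $A$ and $\int_0^T\alpha\,ds$.*

We begin with the a priori estimate.

PROPOSITION 5.2. *Let $(Y,Z)\in\mathcal S$ satisfy $dY=-G\,dt+Z\,dW$ and $Y_T=\xi$, where*
$$|G_s|\le g_s+E^{\mathscr F_s}\Big[\int|Y_r|\,\mu(s,dr)+\int|Z_r|\,\nu(s,dr)\Big]$$
*and $g\ge0$ is progressive. Then $[Y,Z]\le C_1\|R\|_*$, where $R=|\xi|+\int_0^Tg\,ds$.*

PROOF. We may assume $\|R\|_*<\infty$. Set
$$\psi(t)=\sup_{X\in\mathcal X}\ \sup_{r\in[t,T]}E[X_r|Y_r|].$$
For each $X$ the inner supremum is finite. Using combinations $\sum2^{-k}X^k$ as in Corollary 3.3, we get $\psi(0)<\infty$.

Fix $X\in\mathcal X$, $t\in[0,T]$ and a stopping time $\tau\in[t,T]$. Let $u$ be an $\mathscr F_\tau$-measurable unit vector with $(u,Y_\tau)=|Y_\tau|$. Let $\hat Z=Z/|Z|$, with $0/0=0$. By Lemma 2.2 we can solve
$$M_s=X_\tau u+\int_\tau^s\Gamma(1+U)(r)\,\hat Z_r\,dW_r,\qquad s\in[\tau,T],$$
where $U=X$ on $[0,\tau]$ and $U=|M|$ on $[\tau,T]$. The process $U$ satisfies the hypotheses of Theorem 3.2. So $U^*\le C_0X'$ for some $X'\in\mathcal X$.

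Let
$$\tau_n=T\wedge\inf\Big\{s\ge\tau:\ U_s^*+|Y_s|+\int_0^s|Z_r|^2dr\ge n\Big\}.$$
Itô's formula for $(M,Y)$ on $[\tau,\tau_n]$ gives

$$
E\Big[X_\tau|Y_\tau|+\int_\tau^{\tau_n}\Gamma(1+U)|Z|\,dr\Big]\le E\Big[U_{\tau_n}|Y_{\tau_n}|+\int_\tau^{\tau_n}U|G|\,ds\Big].\tag{8}
$$

We have $U_s\le C_0X_r'$ for $s\le r$, and $X'$ is a martingale. Together with (6), this yields

$$
\begin{aligned}E\int_\tau^{\tau_n}U|G|\,ds\le{}&C_0E\Big[X_T'\int_0^Tg\,ds\Big]+C_0\int_t^T\alpha\psi\,ds\\&+E\int_\tau^T\Gamma(U1_{(\tau,\tau_n]})|Z|\,dr.\end{aligned}\tag{9}
$$

Split the last integral at $\tau_n$. For $r\in(\tau,\tau_n]$,
$$\Gamma(1+U)=w+\Gamma(X1_{[0,\tau]})+\Gamma(U1_{(\tau,\tau_n]}).$$
So the part over $(\tau,\tau_n]$ also occurs on the left of (8). It is at most $nE\int_0^Tw|Z|\,dr<\infty$, and we cancel it. For $r>\tau_n$ we use $\Gamma(U1_{(\tau,\tau_n]})\le C_0\Gamma(X'1_{[0,\tau_n]})$. Thus
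$$
\begin{aligned}&E\Big[X_\tau|Y_\tau|+\int_\tau^{\tau_n}\big(w+\Gamma(X1_{[0,\tau]})\big)|Z|\,dr\Big]\\&\qquad\le C_0E\Big[H_{\tau_n}^{X'}(Y,Z)+X_T'\int_0^Tg\,ds\Big]+C_0\int_t^T\alpha\psi\,ds.\end{aligned}
$$

Almost surely $\tau_n=T$ for large $n$, and $H_T^{X'}=X_T'|\xi|$. By uniform integrability on the right and monotone convergence on the left,

$$
E\Big[H_\tau^X(Y,Z)+\int_\tau^Tw|Z|\,dr\Big]\le C_0\|R\|_*+C_0\int_t^T\alpha\psi\,ds.\tag{10}
$$

Taking deterministic $\tau$ gives $\psi(t)\le C_0\|R\|_*+C_0\int_t^T\alpha\psi\,ds$. Gronwall's inequality then gives $\psi(0)\le C_0\exp(C_0\int_0^T\alpha\,ds)\|R\|_*$. Insert this bound in (10) with $t=0$. □

PROOF OF THEOREM 5.1. Proposition 5.2, applied to the difference of two solutions, gives (7) and hence uniqueness.

(a) ⇒ (b). Put
$$\xi^n=\xi1_{\{|\xi|\le n\}},\qquad F^n=F-F(0,0)1_{\{|F(0,0)|>n\}}.$$
Let $(Y^n,Z^n)\in S^2\times H^2$ be the corresponding solution, given by Theorem 4.1(a). The variables
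$$R_n=|\xi-\xi^n|+\int_0^T|F_s(0,0)|1_{\{|F_s(0,0)|>n\}}ds$$
are bounded by $R_0$ and tend to $0$ a.s. By (7) and Corollary 3.3,
$$\sup_{k\ge n}[Y^k-Y^n,Z^k-Z^n]\le C_1\|R_n\|_*\to0.$$

Taking $X\equiv1$, we have $\varepsilon P((Y^k-Y^n)_T^*>\varepsilon)\le[Y^k-Y^n,Z^k-Z^n]$. So $Y^n$ converges uniformly in probability to a continuous process $Y$. By (H) and (6), the drifts $F^n(Y^n,Z^n)$ form a Cauchy sequence in $L^1(dt\times dP)$.

It follows that $\int_0^\cdot Z^ndW$ converges uniformly in probability. Hence $\int_0^T|Z^n-Z|^2dr\to0$ in probability for some progressive $Z$. Fatou's lemma along a subsequence gives $[Y-Y^n,Z-Z^n]\to0$. Therefore $(Y,Z)\in\mathcal B$, the drifts converge to $F(Y,Z)$ in $L^1$, and (3) holds. Finally,
$$H_\tau^X(Y,Z)\le H_\tau^X(Y^n,Z^n)+H_\tau^X(Y-Y^n,Z-Z^n).$$
The first term is uniformly integrable in $\tau$. For large $n$ the second is small in $L^1$, uniformly in $\tau$. So $(Y,Z)\in\mathcal S$.

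(b) ⇒ (c). The generator of (5) satisfies (H). Its solution in $\mathcal S$ has a nonnegative drift and $Y$ of class (D). Hence $Y_t\ge E^{\mathscr F_t}[R_0]\ge0$.

(c) ⇒ (a). This is Lemma 3.1. □

REMARK 5.3. Although comparison fails, it survives up to a constant. Let $\bar Y$ be a nonnegative solution of the extremal equation whose terminal value is the size $R$ of the data. Then the solution of (3) satisfies $|Y_0|\le C_1\|R\|_*\le C_1\bar Y_0$.

**6. Integrability conditions.** We now describe $\mathcal L$ by moment conditions. For $0\le h\in L^2(0,T)$, let $x_h$ solve the deterministic delay equation
$$x_h(t)=1+\int_0^th(r)\,\Gamma x_h(r)\,dr,$$
and put
$$V(\lambda)=\sup\{x_h(T):\|h\|_2\le\lambda\}.$$
In the language of large deviations, $x_h$ is the skeleton of the linear stochastic delay equation

$$
L_t=1+\int_0^t\Gamma L(r)\,dW_r^1.\tag{11}
$$

Since $\Gamma$ is positive, Picard iteration shows that continuous subsolutions of the equation for $x_h$ lie below $x_h$, and supersolutions lie above it.

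LEMMA 6.1. *$V$ is nondecreasing, $V(0)=1$, and $V(\lambda+u)\le e^{u\sqrt A}V(\lambda)$ for $\lambda,u\ge0$.*

PROOF. For $h,k\ge0$, the nondecreasing function $y=x_h\exp(\int_0^\cdot kw\,dr)$ satisfies $y'\ge(h+k)\Gamma y$. So $x_{h+k}(T)\le x_h(T)e^{\|k\|_2\sqrt A}$. Every control of norm at most $\lambda+u$ is a sum of two controls of norms at most $\lambda$ and $u$. □

Below, $C$ is a constant that may change from line to line. A *gauge* is a nondecreasing function $g:[0,\infty)\to[1,\infty)$ with $g(\lambda+1)\le Cg(\lambda)$. In particular, $g(\lambda)\le Ce^{C\lambda}$. Put
$$\Lambda(y)=\sqrt{2\log(e+y)},\qquad L^g=\{R\ge0:\ E[R\,g(\Lambda(R))]<\infty\}.$$
By Theorem 5.1, $L^g\subset\mathcal L$ means that all equations with data of size in $L^g$ are solvable. If the inclusion fails, then (5) has no nonnegative solution for some $R\in L^g$.

THEOREM 6.2. (a) *If $g$ is a gauge and $L^g\subset\mathcal L$, then $V\le Cg$.*

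(b) *$L^g\subset\mathcal L$ for $g(\lambda)=V((1+\varepsilon)\lambda)$ with any $\varepsilon>0$. It also holds for $g(\lambda)=V(\lambda/2)^2$.*

(c) *There is a Borel anticipation $\varphi$, with occupation density at most $1$, for which $L^V\not\subset\mathcal L$.*

We need two lemmas. The first is a version of the Young inequality used in [10].

LEMMA 6.3. *Let $g$ be a gauge and $X\in\mathcal X$. Suppose that, for some constant $B$ and all large $\lambda$,*
$$P(X_T>Bg(\lambda))\le e^{-\lambda^2/2+B\lambda}.$$
*Then $E[X_TR]<\infty$ for every $R\in L^g$.*

PROOF. Fix a large integer $j$. Up to a null set, $\Omega$ is the union of $\{X_T\le Bg(j)\}$ and the disjoint sets $B_k=\{Bg(k)<X_T\le Bg(k+1)\}$, $k\ge j$. On the first set $X_TR$ is integrable.

On $B_k\cap\{\Lambda(R)\ge k-j\}$ we have $X_TR\le C_jR\,g(\Lambda(R))$, with $C_j$ independent of $k$. On the rest of $B_k$ we have $R\le e^{(k-j)^2/2}$. These remaining parts contribute at most
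$$\sum_{k\ge j}Bg(k+1)\,e^{(k-j)^2/2-k^2/2+Bk},$$
which is finite if $j$ is large enough. □

LEMMA 6.4. *Suppose $L^g\subset\mathcal L$. Then there is $C$ such that $E[|L_T|\xi]\le C\beta$ whenever $\xi\ge0$, $\beta\ge1$ and $E[\xi\,g(\Lambda(\xi))]\le\beta$.*

PROOF. Otherwise there are such pairs $(\xi_k,\beta_k)$ with $E[|L_T|\xi_k]\ge4^k\beta_k$. Let $R=\sup_{k\ge1}2^{-k}\xi_k/\beta_k$. The terms are a.s. summable, so the supremum is attained. Hence $E[R\,g(\Lambda(R))]\le\sum2^{-k}$, while $E[|L_T|R]=\infty$. Theorem 3.2 with $U=|L|$ gives $|L_T|\le C_0X_T$ for some $X\in\mathcal X$. So $R\in L^g\setminus\mathcal L$, a contradiction. □

PROOF OF THEOREM 6.2(a). Let $\|h\|_2\le\lambda$ and $\mathcal E_h=\exp(\int_0^Th\,dW^1-\frac12\|h\|_2^2)$. By Itô's formula, $t\mapsto E[L_t\mathcal E_h]$ solves the equation for $x_h$. So

$$
E[L_T\mathcal E_h]=x_h(T).\tag{12}
$$

Under $\mathcal E_h\cdot P$ we can write $\log\mathcal E_h=\frac12\|h\|_2^2+\|h\|_2G$, with $G$ standard normal. Thus $\Lambda(\mathcal E_h)\le\lambda+|G|+2$, and $E[\mathcal E_h\,g(\Lambda(\mathcal E_h))]\le Cg(\lambda)$. Lemma 6.4 and (12) give $x_h(T)\le Cg(\lambda)$. □

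PROOF OF THEOREM 6.2(b). Both functions are gauges, by Lemma 6.1. We fix $X\in\mathcal X$ and check the hypothesis of Lemma 6.3.

*First gauge.* Let $\varrho=\sqrt{1+\varepsilon}$ and $\lambda\ge1$. Let $n$ be the least integer with $\varrho^n>V(\varrho^2\lambda)$. By Lemma 6.1, $n\le C\lambda$. Let $T_j$ be the first time $X$ reaches $\varrho^j$, and put $\Delta_j=\varrho^{j+1}-\varrho^j$.

On an enlarged space, $X$ is a Brownian motion run with the clock $\langle X\rangle$. By the law of Brownian hitting times, there are independent $\chi^2_1$ variables $G_j^2$ such that, on $\{T_n\le T\}$,
$$\langle X\rangle_{T_{j+1}}-\langle X\rangle_{T_j}=\Delta_j^2/G_j^2,\qquad 0\le j<n.$$

Fix a path in $\{T_n\le T\}$. Define $S=\varrho^{j+1}$ on $[T_j,T_{j+1})$, so that $X\le S$ on $[0,T_n)$. Then
$$v_j:=\int_{T_j}^{T_{j+1}}(\Gamma S)^2dr\ge\Delta_j^2/G_j^2.$$
Put $h=\Delta_j\Gamma S/v_j$ on $[T_j,T_{j+1})$ and $h=0$ after $T_n$. We have
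$$\|h\|_2^2=\sum_{j<n}\Delta_j^2/v_j\le\chi^2:=\sum_{j<n}G_j^2.$$

The nondecreasing function $y=1+\int_0^\cdot h\,\Gamma S\,dr$ satisfies $y(T_j)=\varrho^j$. So $S\le\varrho y$ on $[0,T_n)$, and $y$ is a subsolution for the control $\varrho h$. Therefore
$$V(\varrho^2\lambda)<\varrho^n=y(T_n)\le V(\varrho\chi),$$
which forces $\chi>\varrho\lambda$. Markov's inequality for $\exp(\chi^2/2\varrho^2)$ now yields
$$P\big(X_T>\varrho V(\varrho^2\lambda)\big)\le P(T_n\le T)\le e^{-\lambda^2/2}(1-\varrho^{-2})^{-n/2}\le e^{-\lambda^2/2+C\lambda}.$$

*Second gauge.* Let $q\ge2$ and $y(t)=\|X_t\|_q$. Itô's formula and the Hölder and Minkowski inequalities give
$$0\le y'\le\frac{(q-1)(\Gamma y)^2}{2y}.$$
Put $h=y'/\Gamma y$, with $0/0=0$. Then $y=x_h$ and $\int_0^th^2dr\le\frac q2\log y(t)$. Hence
$$y(t)\le V\Big(\sqrt{\tfrac q2\log y(t)}\Big),\qquad t\le T.$$

Given $\lambda$, take $u=2V(\lambda/2)$ and $q=\lambda^2/(2\log u)$. By Lemma 6.1, $q\ge2$ for large $\lambda$. If $y(t)=u$ for some $t$, the last display gives $u\le V(\lambda/2)$, which is false. Since $y$ is continuous and $y(0)=1$, we get $y(T)<u$. Thus
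$$P(X_T>u^2)\le u^{-q}=e^{-\lambda^2/2}.\qquad\square$$

PROOF OF THEOREM 6.2(c). The idea is to repeat, at many scales, a Laplace integral with a degenerate maximum. Put
$$\Theta(q)=\sup_\lambda V(\lambda)^qe^{-\lambda^2/2}=\sup_hx_h(T)^qe^{-\|h\|_2^2/2}.$$

*Step 1. If $L^V\subset\mathcal L$, then*

$$
E|L_T|^q\le C^q\,\Theta(q),\qquad q\ge1.\tag{13}
$$

Suppose $B=\{|L_T|>u\}$ has $P(B)>e^{-\lambda^2/2}$. Then $\Lambda(1/P(B))\le\lambda+2$, and Lemma 6.4 with $\xi=1_B/P(B)$ gives $u\le CV(\lambda)$. So, with a larger $C$,
$$P(|L_T|>CV(\lambda))\le e^{-\lambda^2/2}\qquad\text{for all }\lambda\ge0.$$
Therefore
$$E|L_T|^q\le C^q\Big(V(1)^q+\sum_{k\ge1}V(k+1)^qe^{-k^2/2}\Big).$$
Now (13) follows from $V(k+1)\le e^{2\sqrt A}V(k-1)$ and $e^{-k^2/2}=e^{-(k-1)^2/2}e^{1/2-k}$.

*Step 2. A degenerate maximum.* Let $q_0=(1+2^{-1/2})^2$ and $p_0=q_0^{-1/2}$. For a constant $\gamma>0$, consider
$$\Phi(u,v)=q_0\log(e^u+\gamma v)-\tfrac12(u^2+v^2),\qquad u\in\mathbb R,\ v>0.$$
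We use the identity
$$\log(x+y)=\max_{0<p<1}\Big\{p\log\frac xp+(1-p)\log\frac y{1-p}\Big\}.$$
For fixed $p$, the resulting expression is maximal at $(u,v)=z(p):=(q_0p,\sqrt{q_0(1-p)})$. Its value there is $q_0\psi(p)$, where
$$\psi(p)=\frac{q_0p^2}2+(1-p)\Big(\log(\gamma\sqrt{q_0})-\frac12\Big)-p\log p-\frac{1-p}2\log(1-p).$$

We have $\psi''(p)=q_0-\frac1p-\frac1{2(1-p)}\le0$, with equality at $p_0$. Choose $\gamma$ so that $\psi'(p_0)=0$. Then $\Phi$ attains its maximum $\Phi_0=q_0\psi(p_0)$ at $z(p_0)$. Moreover,
$$\Phi(z(p))\ge q_0\psi(p)=\Phi_0-o((p-p_0)^2).$$
So the Hessian of $\Phi$ at $z(p_0)$ is singular. Rescaling around this point by $\sqrt l$ and using Fatou's lemma, we obtain
$$Q(l):=\frac1{2\pi l}\iint_{v>0}e^{(\Phi-\Phi_0)/l}\,du\,dv\longrightarrow\infty\qquad\text{as }l\downarrow0.$$

*Step 3. The anticipation.* A *cell of size $l$* consists of consecutive intervals $I_0,I_1,I_2$ of lengths $\gamma^2l$, $l$, $\gamma^2l$. Let $\varphi$ translate $I_0$ onto $I_2$, be the identity on $I_1$, and equal $s+T$ on $I_2$. Take $b=0$ and $c=1$ in (4). Then $\Gamma x(r)$ equals $0$ on $I_0$, $x(r)$ on $I_1$, and $x(r-(1+\gamma^2)l)$ on $I_2$.

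Across the cell, $L$ is multiplied by $e^{G-l/2}+\gamma G'$, where $G,G'$ are independent $\mathcal N(0,l)$ variables determined by the increments of $W^1$ in the cell. The skeleton is multiplied by $e^u+\gamma v$, where $u=\int_{I_1}h\,dr$ and $\gamma v=\int_{I_2}h\,dr$. The cell contributes at least $(u^2+v^2)/l$ to $\|h\|_2^2$.

Divide $[0,T)$ into consecutive blocks of lengths $T2^{-k}$, $k\ge1$. Divide block $k$ into $n_k$ cells of size $l_k=s_k/n_k$, where $s_k=T2^{-k}/(1+2\gamma^2)$. Take $n_k$ so large that
$$s_k\log Q(l_k)\ge k,\qquad q_0/l_k\ge2.$$
The map $\varphi$ is injective and piecewise a translation. So its occupation density is at most $1$, and $A\le T$.

*Step 4. Failure of (13).* Fix $k$ and put $q=q_0/l_k$. Write $L_T=L'L''$, where $L'$ collects the factors from block $k$. Then $L'$ and $L''$ are independent, and $L''$ is the terminal value of (11) when $\nu$ is set to $0$ on block $k$. In the same way, $x_h(T)=x_h'x_h''$ and $\Theta(q)=\Theta'\Theta''$.

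On block $k$ we have $\Theta'\le e^{n_k\Phi_0/l_k}$. Restricting to $\{G'>0\}$ in each cell gives
$$E|L'|^q\ge\big(e^{-q_0/2}Q(l_k)e^{\Phi_0/l_k}\big)^{n_k}.$$

For the other blocks, (12) and Hölder's inequality give
$$E|L''|^q\ge(x_h'')^q\exp\Big(-\frac{\|h\|_2^2}2-\frac{\|h\|_2^2}{2(q-1)}\Big).$$
Since $x_h''\le e^{\sqrt T\|h\|_2}$, only controls with $\|h\|_2\le2q\sqrt T$ matter in $\Theta''$. Hence $E|L''|^q\ge e^{-4qT}\Theta''$.

As $n_k=qs_k/q_0$, we conclude that
$$\Big(\frac{E|L_T|^q}{\Theta(q)}\Big)^{1/q}\ge\exp\Big(-4T-\frac{s_k}2+\frac k{q_0}\Big)\longrightarrow\infty\qquad\text{as }k\to\infty.$$
So (13) fails, and $L^V\not\subset\mathcal L$. □

By parts (a) and (b), $L^V$ itself is the optimal class whenever $V(2\lambda)\le CV(\lambda)$ or $V(\lambda/2)^2\le CV(\lambda)$. This covers constant anticipation.

COROLLARY 6.5. *Consider (1) under (2), with $m$ and $\delta$ arbitrary. Let $R$ be the size of the data.*

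(a) *Suppose the image of Lebesgue measure under $\varphi$ has a density $\varpi\in L^2$ on $[0,T)$, and let $A=\int_0^T(b+c\varpi)^2dr$. Then (1) has a unique solution in $\mathcal S$ if*
$$E\big[R\exp\sqrt{2A\log(e+R)}\,\big]<\infty.$$

(b) *Suppose $\zeta\equiv\theta>0$ and $c>0$, and let $N=\lceil T/\theta\rceil-1$. Then (1) has a unique solution in $\mathcal S$ if*
$$
\begin{aligned}E\big[R\,(\log(e+R))^{N/2}\big]&<\infty&&\text{when }b=0,\\ E\big[R\exp\big(b\sqrt{2T\log(e+R)}\big)\big]&<\infty&&\text{when }b>0.\end{aligned}
$$

*The conditions in* (b) *are optimal: each class $L^g$ contained in $\mathcal L$ is contained in the stated class. The same is true of* (a) *when $\zeta\equiv0$.*

PROOF. By Lemma 6.1, $V(\lambda/2)^2\le e^{\lambda\sqrt A}$. So (a) follows from Theorems 6.2(b) and 5.1. If $\zeta\equiv0$, then $V(\lambda)=e^{\lambda\sqrt A}$, and Theorem 6.2(a) gives optimality.

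In case (b), $\Gamma x(r)=bx(r)+c\,x(r-\theta)1_{\{r\ge\theta\}}$. Variation of constants and iteration give
$$x_h(T)=\sum_{n=0}^Nc^n\int_{D_n}h(r_1)\cdots h(r_n)\exp\Big(b\int_{J(r)}h\,ds\Big)dr_1\cdots dr_n,$$
where the term $n=0$ is $\exp(b\int_0^Th\,ds)$, and
$$D_n=\{\theta\le r_1,\ r_i+\theta\le r_{i+1},\ r_n\le T\},\qquad J(r)=[0,T]\setminus\bigcup_i[r_i-\theta,r_i].$$
The set $D_n$ has positive volume exactly when $n\le N$, and $J(r)$ has length $T-n\theta$. By the Cauchy–Schwarz inequality,
$$V(\lambda)\le\sum_{n=0}^N(c\lambda\sqrt T)^ne^{b\lambda\sqrt{T-n\theta}}.$$

For a lower bound take $h\equiv\lambda/\sqrt T$. It follows that $V(\lambda)$ is comparable to $(1+\lambda)^N$ if $b=0$, and to $e^{b\lambda\sqrt T}$ if $b>0$. Apply Theorem 6.2(b), with the first gauge if $b=0$ and the second if $b>0$, and then Theorem 5.1. Optimality follows from Theorem 6.2(a). □

With $c=0$, part (a) recovers the critical exponent of Fan and Hu [6] for Lipschitz generators, now for systems. Part (b) shows that a constant anticipation in $Z$ does not move that exponent, however large $c$ is.
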